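# Bulk-mediated surface diffusion on a disordered cylinder: saturation criterion and re-entrant self-averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle that alternates between bulk diffusion and binding to a uniform cylinder has a surface mean squared displacement (MSD) that levels off at long times. We treat a cylinder whose binding sites have arbitrary frozen strengths and prove that the MSD saturates if and only if these strengths have a finite spatial mean. For independent strengths with tail index $\alpha<1$, two regimes replace the plateau. For $1/2<\alpha<1$ the MSD grows as $t^{(1-\alpha)/(2\alpha)}$ with a Lévy-distributed amplitude. For $\alpha<1/2$ self-averaging returns, and almost every sample follows the same law $t^{1-\alpha}$. We obtain the amplitudes, both marginal cases and the surface propagator.

---

A molecule that leaves a surface, wanders through the solvent and binds again elsewhere performs bulk-mediated surface diffusion (BMSD). Such hops have been tracked at solid–liquid interfaces [1] and on lipid bilayers [2], and they help proteins find their targets on DNA. Real substrates are rarely uniform. Measured desorption times can follow power laws [1], and the binding energy of a protein varies with the DNA sequence [3].

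Planar BMSD has been treated by scaling arguments [4], by exact methods [5,6] and with non-Markovian desorption [7]. For a cylinder, Chechkin, Zaid, Lomholt, Sokolov and Metzler [8] discovered that the surface MSD reaches a plateau, and they developed their solution further in Refs. [9,10]. These solutions all rely on translation invariance along the surface. Frozen disorder is well understood for trap models in which traps fill the whole space [11–14], where the glass transition occurs at tail index $\alpha=1$. To our knowledge, the fate of the plateau under frozen disorder has not been determined.

Here we find a necessary and sufficient condition for the plateau, with no statistical assumption on the binding strengths. We then derive the laws that replace it for power-law disorder. They show a second transition, at $\alpha=1/2$.

We release one particle at $z=0$ on a cylinder of radius $a$ in an unbounded solvent, and we keep rotational symmetry. The binding strength $w=2\pi a k_b\tau_{\rm off}$ combines the binding rate $k_b$ and the unbinding time $\tau_{\rm off}$, and equals $1/\mu$ in the notation of Ref. [8]. We let it vary along the axis:

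$$
w(z)=w_0+\frac1d\sum_{j\ne0}w_j\chi_j(z). \tag{1}
$$

Here $w_0>0$ is a nonspecific background and the $w_j\ge0$ are arbitrary. The function $\chi_j$ is the indicator of the site $S_j=[j-d/2,j+d/2]$, with $0<d<1$. The site spacing and the bulk diffusivity $D_b$ are set to one. The bulk density $\rho$ obeys $\partial_t\rho=\nabla^2\rho$, and the line density $n$ obeys

$$
\partial_t n=D_sw_0\,\partial_z^2\frac nw+J,\qquad
J=2\pi a\,\partial_r\rho\big|_{r=a},\qquad
\rho\big|_{r=a}=\frac nw+\gamma J. \tag{2}
$$

Initially $n=\delta(z)$ and $\rho=0$. We allow any sliding diffusivity $D_s\ge0$ and any adsorption resistance $\gamma\ge0$. The model of Ref. [8] without outer cylinder is the case $\gamma=0$ and $w_j=0$ for all $j\neq0$. In terms of trajectories, Eq. (2) describes a particle on the uniform cylinder whose clock is slowed by the factor $w(z)/w_0$ while it is bound at $z$.

We study the surface occupation $N_s(t)=\int n\,dz$, the surface MSD $M(t)=\int z^2n\,dz$, and the normalized MSD $M/N_s$. Put $\phi=n/w$ and Laplace transform, $t\to u$. Eliminating the bulk gives

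$$
\phi=G_u-G_u*q,\qquad q=\sum_jq_j,\qquad q_j=\frac{uw_j}{d}\chi_j\phi,\qquad n=w_0\phi+\frac qu. \tag{3}
$$

The kernel $G_u(z)$ has the Fourier transform

$$
G(k,u)=\frac1{w_0(u+D_sk^2)+1/H(k^2+u)},\qquad
H(s)=\gamma+\frac{K_0(a\sqrt s)}{2\pi a\sqrt s\,K_1(a\sqrt s)}. \tag{4}
$$

Thus $w_0G_u$ is the propagator of the uniform cylinder. For real $u>0$ we have $0\le\phi\le G_u$.

Below, $C$ and $c$ are positive constants, and $X\lesssim Y$ means $X\le C(\log t)^CY$ for large $t$. Sums over sites omit $j=0$.

*Uniform kernel.* To obtain results at each time rather than on time average, we work in the sector $\Sigma=\{u\neq0:|\arg u|\le2\pi/3\}$. Let $g_u(z)=e^{-\sqrt u|z|}/(4\pi|z|)$, the Laplace transform of $(4\pi t)^{-3/2}e^{-z^2/4t}$. Uniformly for $u\in\Sigma$ and $|z|\ge1-d$,

$$
|G_u(z)-g_u(z)|+|G_u'(z)|+|G_u''(z)|\le C/z^2. \tag{5}
$$

The occupation and MSD of the uniform cylinder satisfy

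$$
|N_s^0(u)|\le C\big(1+\big|\log|u|\big|\big),\qquad M^0(u)=\frac{w_0}{2\pi u}+O(|u|^{-1/2}). \tag{6}
$$

To prove these estimates we use the Grosswald–Ismail representation [15],

$$
H(s)=\gamma+\frac2{\pi^3}\int_0^\infty\frac{dy}{y\,(a^2s+y^2)\,[J_1^2(y)+Y_1^2(y)]}.
$$

It shows that $\arg(1/H)$ lies between $0$ and $\arg s$, and that $|H(s)|$ is comparable to $H(|s|)$ for $|\arg s|\le3\pi/4$.

Let $p=|\mathrm{Re}\,k|+|u|^{1/2}$ and $|\mathrm{Im}\,k|\le\delta p$, with $\delta$ small. Replacing $\mathrm{Re}\,k$ by $k$ changes $s=k^2+u$ and $u+D_sk^2$ by factors $1+O(\delta)$. The two terms in the denominator of $G$ therefore lie in a wedge of opening less than $\pi$ and cannot cancel. Hence $|G|\le CH(p^2)$.

Now put $\Delta=G-\gamma-K_0(a\sqrt s)/(2\pi)$. The identity $G-H=-GHw_0(u+D_sk^2)$ and the expansion $xK_1(x)=1+O(x^2\log x)$ give $\Delta=O(p^2\log^2p)$ for small $p$. Elsewhere $\Delta$ is bounded, so $|\Delta|\le Cp$ throughout.

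For $z>0$, shift the inverse Fourier integral of $\Delta$ to $\mathrm{Im}\,k=-\delta p$, using a convergence factor $e^{-\eta k^2}$ with $\eta\downarrow0$. Its $l$th derivative in $z$ is then at most

$$
C\int_0^\infty p^{1+l}e^{-\delta pz}\,dp=O(z^{-2-l}).
$$

The constant $\gamma$ contributes only at $z=0$. The $K_0$ term inverts to $g_u(\sqrt{z^2+a^2})$, which itself satisfies the bounds (5). This proves Eq. (5). Equation (6) follows from the bound on $G$ and from Cauchy's estimate for $\partial_k^2\Delta$ on the disc $|k|\le\delta|u|^{1/2}$.

*Independent sites.* We treat Eq. (3) as a multiple scattering problem in the manner of Foldy [16]. Let $B_u$ be convolution with $G_u/d$, restricted to $L^2$ of one site, and let $\psi=d^{-1/2}$ be the constant unit vector. Define

$$
T_u(y)=\langle\psi,(y^{-1}+B_u)^{-1}\psi\rangle,\qquad
P_j(t)=\frac1{2\pi i}\int_{\Gamma_t}e^{ut}g_u(j)\,T_u(uw_j)\,\frac{du}u. \tag{7}
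$$

The contour $\Gamma_t$ is the upward-oriented boundary of $\Sigma\cap\{|u|\ge1/t\}$. Each $P_j$ depends on the single strength $w_j$.

Set

$$
v_j=\min(1,w_j/t),\qquad R=\sqrt t\,\log^{3/2}t,\qquad \lambda=\log^4t.
$$

As is customary for trap models [13], we separate deep and shallow sites. A site $|j|\le R$ is *deep* if $v_j>\lambda^{-2}$. Fix an integer $m$, and call the landscape *sparse* at time $t$ if no interval of length $\lambda^2$ contains more than $m$ deep sites.

Our basic result is that, uniformly over sparse landscapes,

$$
\Big|M(t)-\frac{w_0}{2\pi}-\sum_jj^2P_j(t)\Big|\lesssim t^{-1/2}+\sum_{|j|\le R}j^2\epsilon_j, \tag{8}
$$

$$
\Big|\int f(z)\,n(z,t)\,dz-\sum_jf(j)P_j(t)\Big|\lesssim t^{-1}+\sum_{|j|\le R}\epsilon_j. \tag{9}
$$

Here $f$ is any function with $|f|+|zf'|\le C$, possibly dependent on $t$, and

$$
\epsilon_j=\frac{v_j}{j^2}+\sum_{i\ne j,\ |i|\le R}\frac{v_iv_j}{|i|\,|i-j|}. \tag{10}
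$$

The derivation has four steps.

(i) The axial coordinate is a continuous martingale with quadratic variation at most $2\max(1,D_s)t$. Hence $M\le Ct$, the fourth moment is at most $Ct^2$, and the probability of reaching $|z|=R-1$ by time $t$ is at most $2e^{-c\log^3t}$. Deleting all sites with $|j|>R$ therefore changes $M$ and $\int fn\,dz$ by less than any power of $1/t$. We delete them, and we ignore sites with $w_j=0$.

(ii) Define

$$
\|h\|_j=\sup_{S_j}|h|+\sup_{S_j}|h'|,\qquad Q_j=\sup_{\|h\|_j\le1}\Big|\int q_jh\,dz\Big|.
$$

Let $u\in\Sigma$ with $\zeta=|u|t\ge1$. For a set $I$ of sites and an incident field $h$, consider

$$
\frac d{uw_j}q_j+G_u*q_I=h\quad\text{on }S_j\ \ (j\in I),\qquad q_I=\sum_{i\in I}q_i. \tag{11}
$$

For real $k$, both $1/u$ and $G(k,u)$ have arguments between $0$ and $-\arg u$. Multiply Eq. (11) by $e^{i(\arg u)/2}\,\overline{q_I}$, integrate and take the real part. This gives

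$$
\sum_{j\in I}\frac{d\,\|q_j\|_{L^2}^2}{|u|w_j}+\int|G(k,u)|\,|q_I(k)|^2\frac{dk}{2\pi}\le2\sum_{j\in I}Q_j\|h\|_j .
$$

The left side is coercive, so Eq. (11) has a unique $L^2$ solution, and the solution operator is analytic in $u$. To bound the left side from below we use

$$
Q_j^2\le d\|q_j\|^2_{L^2},\qquad |G|\ge\frac c{(1+|u|)(1+k^2)},\qquad \sum_{j\in I} Q_j^2\le C\int\frac{|q_I(k)|^2}{1+k^2}\,dk.
$$

The last inequality follows by duality, since test functions on different sites extend to $H^1$ functions with disjoint supports. The left side is thus at least $(c/\zeta)\sum Q_j^2/v_j$. The Cauchy–Schwarz inequality then yields

$$
\sum_{j\in I}\frac{Q_j^2}{v_j}\le C\zeta^2\sum_{j\in I}v_j\|h\|_j^2, \tag{12}
$$

with $C$ independent of $I$ and of the strengths.

For one site and $h=1$, this gives $|T_u(uw_j)|\le C\zeta v_j$. Coercivity also gives $\|(y^{-1}+B_u)^{-1}\|\le2|y|$ when $\arg y=\arg u$, and the same bound holds for $B_0$. The operators $B_u$ are uniformly bounded because $|G|\le CH(k^2)$. By the resolvent identity,

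$$
|T_u(y)-y|\le C|y|^2,\qquad |T_u(y)-T_0(y)|\le4|y|^2\|B_u-B_0\|. \tag{13}
$$

As $u\to0$, $G(k,u)$ converges uniformly on $|k|\ge1$ and in $L^1$ on $|k|\le1$. Hence $\|B_u-B_0\|\to0$.

On $\Gamma_t$ we have $|e^{ut}|\le Ce^{-\zeta/2}$ and $\mathrm{Re}\sqrt u\ge1/(2\sqrt t)$. Therefore

$$
|P_j|+t|\partial_tP_j|\le C\frac{v_j}{|j|}e^{-|j|/(2\sqrt t)}, \tag{14}
$$

$$
\Big|P_j-\frac{w_je^{-j^2/4t}}{(4\pi t)^{3/2}}\Big|\le C\frac{w_j^2}{t^2|j|}e^{-|j|/(2\sqrt t)}. \tag{15}
$$

(iii) We now bound the interaction between sites for $\zeta\le\log^2t$. For every $I$, the solution of Eq. (3) satisfies Eq. (11) with $h=G_u-\sum_{i\notin I}G_u*q_i$. By Eq. (5), for $l\in I$,

$$
\|h\|_l\le\frac C{|l|}+C\sum_{i\notin I}\frac{Q_i}{|i-l|}.
$$

Put $\omega_j=|j|+\lambda^2$. Let $b_j=1$ on deep sites and $b_j=1/\lambda$ on shallow ones, and set $X=\max_j\omega_jQ_j/b_j$. Since $\omega_l\le\omega_i+|i-l|$,

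$$
\omega_l\|h\|_l\le C\lambda^2+CX\sum_{i\notin I}b_i\Big(\frac1{\omega_i}+\frac1{|i-l|}\Big)
\le C\lambda^2+CX\big(\nu+\log^{-3}t\big). \tag{16}
$$

Here $\nu\le m$ counts the deep sites outside $I$ within distance $\lambda$ of $l$. In the second inequality the shallow sites contribute $O(\lambda^{-1}\log t)$. By sparseness, the deep terms not counted by $\nu$ contribute $O(\lambda^{-1}+\lambda^{-2}\log t)$.

For shallow $j$, take $I=\{j\}$. Equations (12) and (16) give

$$
\omega_jQ_j/b_j\le C\zeta(\lambda+X/\lambda).
$$

For deep $j$, let $I$ be its cluster, formed by linking deep sites at distance at most $\lambda$. A cluster has at most $m$ members, since $m+1$ consecutive ones would span at most $m\lambda\le\lambda^2$. For every $l\in I$ we have $\nu=0$ and $\omega_j\le2\omega_l$. Hence

$$
\omega_jQ_j\le C\zeta(\lambda^2+X\log^{-3}t).
$$

Together the two cases give $X\le C\zeta\lambda^2+CX/\log t$, so $X\lesssim1$. Applying Eqs. (12) and (16) with $I=\{j\}$ to any site now gives $Q_j\lesssim v_j/|j|$. Finally we apply Eq. (12) to the difference between the incident field and the constant $g_u(j)$. With Eq. (5), this yields

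$$
\Big|\int q_j\,dz-g_u(j)T_u(uw_j)\Big|\le C\zeta v_j\Big(\frac1{j^2}+\sum_{i\ne j}\frac{Q_i}{|i-j|}\Big)\lesssim\epsilon_j. \tag{17}
$$

(iv) Taking all sites in Eq. (12) gives $Q_j\le C\zeta$ for every $\zeta\ge1$. The transforms thus grow at most polynomially in $\Sigma$, and we may invert along $\Gamma_t$. The part $\zeta>\log^2t$ contributes less than any power of $1/t$. From Eq. (3),

$$
M(u)=M^0(u)+\frac1u\int z^2q\,dz-M^0(u)\int q\,dz-N_s^0(u)\int z^2q\,dz.
$$

By Eq. (6), the first term inverts to $w_0/2\pi+O(t^{-1/2})$ and the last two contribute $\lesssim\sum v_j$. Replacing $z^2$ by $j^2$ on $S_j$ in the second term costs $C|j|Q_j\lesssim v_j$. Equation (17) now gives Eq. (8), since the terms with $|j|>R$ are negligible by Eq. (14).

For Eq. (9), the background density $w_0\phi(z,t)$ is nonnegative. Its total mass has the transform $N_s^0(u)(1-\int q\,dz)$ and is therefore $\lesssim1/t$. Replacing $f(z)$ by $f(j)$ costs $CQ_j/|j|\lesssim v_j/j^2$, and Eq. (17) completes the proof. For $f=1$ no replacement is needed, so in that case the terms $v_j/j^2$ enter Eq. (9) without a logarithmic factor.

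*Saturation.* Let $W(L)=\sum_{0<|j|\le L}w_j$. For every sequence $w_j\ge0$, the surface MSD is bounded if and only if $W(L)=O(L)$. It has a finite limit if and only if $W(L)/2L$ has a finite limit $\bar w$, and then

$$
\lim_{t\to\infty}M(t)=\frac{w_0+\bar w}{2\pi}. \tag{18}
$$

For a uniform cylinder this is the plateau $ak_b\tau_{\rm off}$ of Ref. [8]. For independent, identically distributed strengths, the law of large numbers shows that the plateau occurs exactly when their mean is finite.

Suppose first that $W(L)=O(L)$. Then $\sum_{|j|\le R}v_j\lesssim t^{-1/2}$, so no site is deep. Since $|j|\le2|i||i-j|$,

$$
\sum j^2\epsilon_j\le\sum v_j+2R\Big(\sum v_j\Big)^2\lesssim t^{-1/2}.
$$

Equations (8) and (15), with $w_j\le C|j|$, give

$$
\Big|M(t)-\frac{w_0}{2\pi}-\frac1{(4\pi t)^{3/2}}\sum_jj^2w_je^{-j^2/4t}\Big|\lesssim t^{-1/2}. \tag{19}
$$

In particular $M$ is bounded. Karamata's theorem [17] states that, for nondecreasing $U$ and $\ell\ge0$, one has $s^{3/2}\int_0^\infty e^{-sx}dU(x)\to\ell$ as $s\to0$ if and only if $x^{-3/2}U(x)\to\ell/\Gamma(5/2)$ as $x\to\infty$. Take $U(x)=\sum_{j^2\le x}j^2w_j$. Then Eq. (18) is equivalent to $L^{-3}\sum_{|j|\le L}j^2w_j\to2\bar w/3$. By partial summation this is equivalent to $W(L)/2L\to\bar w$.

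It remains to show that bounded $M$ forces $W(L)=O(L)$. Here sparseness is not available, and we use positivity instead. For real $u=L^{-2}$ we have $Q_j=\int q_j\,dz$, and Eq. (3) gives

$$
\sum_jj^2Q_j\le4uM(u)\le C,\qquad Q_j\le Cuw_j.
$$

Hence $\sum Q_j\to0$ as $L\to\infty$. For $L\le|j|\le2L$, average $\phi=G_u-G_u*q$ over $S_j$. The first term is at least $c/L$ by Eq. (5). The sites $|i|\le L/2$ subtract $o(1/L)$.

The remaining sites, including $j$, have $\sum Q_i=O(L^{-2})$. The positive kernel $G_u$ has uniformly bounded mass on unit intervals, as one sees by testing it against a Gaussian and using $|G|\le CH(k^2)$. These sites therefore subtract $O(L^{-2})$.

It follows that $Q_j\ge cw_j/L^3$ for large $L$. The bound on $\sum j^2Q_j$ now gives $\sum_{L\le|j|\le2L}w_j\le CL$, and summing over dyadic scales completes the proof.

*Surface diffusion.* From now on the $w_j$, $j\neq0$, are independent and identically distributed, with

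$$
\Pr(w_j>x)\sim Ax^{-\alpha},\qquad0<\alpha\le1.
$$

An exponential distribution of binding energies with scale $k_BT_g$ produces this tail with $\alpha=T/T_g$ [11]. We write $\mathbb E$ for the disorder average and $\Rightarrow$ for convergence in distribution over samples. As $t\to\infty$,

$$
\begin{aligned}
\alpha=1:&\qquad M/\log t\to A/(4\pi)\quad\text{in probability},\\
\tfrac12\le\alpha<1:&\qquad M/t^{(1-\alpha)/(2\alpha)}\Rightarrow Z_\alpha=\sum_ix_i^2\,\Phi_\alpha(x_i,y_i),\\
0<\alpha<\tfrac12:&\qquad M/t^{1-\alpha}\to\frac{\Theta}{2\pi\Gamma(2-\alpha)}\quad\text{almost surely}.
\end{aligned} \tag{20}
$$

The $(x_i,y_i)$ are Poisson points on $\mathbb R\times(0,\infty)$ with intensity $\alpha Ay^{-1-\alpha}dx\,dy$. The constant $\Theta$ is

$$
\Theta=\alpha A\int_0^\infty\frac{T_0(y)}{y^{1+\alpha}}\,dy=\frac{\pi\alpha A}{\sin\pi\alpha}\,\langle\psi,B_0^{\alpha-1}\psi\rangle. \tag{21}
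$$

It is positive and finite because $0<T_0(y)\le C\min(1,y)$.

For $\alpha>1/2$ the weight is $\Phi_\alpha=(4\pi)^{-3/2}ye^{-x^2/4}$. The Laplace functional of the Poisson process then shows that $Z_\alpha$ is one-sided stable:

$$
\mathbb E\,e^{-\theta Z_\alpha}=\exp\Big[-\frac{A\,\Gamma(1-\alpha)\,\Gamma(\alpha+\frac12)}{(4\pi)^{3\alpha/2}}\Big(\frac4\alpha\Big)^{\alpha+1/2}\theta^\alpha\Big]. \tag{22}
$$

At $\alpha=1/2$ the weight also contains the release kinetics of a site:

$$
\Phi_{1/2}(x,y)=\int_0^1\frac{e^{-x^2/4\tau}}{(4\pi\tau)^{3/2}}\,\big\langle\psi,B_0^{-1}e^{-(1-\tau)B_0^{-1}/y}\psi\big\rangle\,d\tau. \tag{23}
$$

The disorder average does not detect the second transition. For all $0<\alpha<1$,

$$
\mathbb E\,M(t)\sim\frac{\Theta\,t^{1-\alpha}}{2\pi\Gamma(2-\alpha)}. \tag{24}
$$

For $1/2<\alpha<1$ it thus exceeds the typical MSD by a power of $t$.

To derive these laws we first control the error in Eq. (8). A union bound shows that sparseness fails with probability $\lesssim t^{1/2-(m+1)\alpha}$. We choose $m\ge3/\alpha$, which makes this $O(t^{-2})$. Moreover $\mathbb Ev_j\le Ct^{-\alpha}$, with an extra logarithm at $\alpha=1$. By independence,

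$$
\mathbb E\sum_{|j|\le R} j^2\epsilon_j\lesssim t^{1/2-\alpha}+t^{1-2\alpha}.
$$

In each case this is smaller than the scales in Eqs. (20) and (24) by a power of $t$. We may therefore replace $M$ by $S=\sum j^2P_j$ in probability. We may also do so in the mean, since $M$ and $S$ are $O(t)$ on every landscape.

The replacement holds almost surely as well. On each interval $2^l\le t\le2^{l+1}$, bound $v_j$, $R$ and $\lambda$ by their largest values. The estimates are unchanged, and Markov's inequality and the Borel–Cantelli lemma apply.

For $\alpha=1$, all sites $|j|\le R$ have $w_j\le\sqrt t\log^{7/4}t$ with probability tending to one. Truncate the strengths at this level and drop the sites $|j|>R$. By Eq. (15), $S$ then differs from the Gaussian sum in Eq. (19) by a term whose absolute value has mean $\lesssim t^{-1/2}$. The Gaussian weights sum to $1/2\pi+o(1)$, and the truncated strengths have mean $\sim(A/2)\log t$. The variance of the sum is $O(\log^{7/4}t)$, so Chebyshev's inequality gives the first line of Eq. (20).

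For $\alpha<1$ we have $\mathbb E\min(1,xw_j)\le Cx^\alpha$ for all $x>0$. Consequently, for any weights $c_j\ge0$,

$$
\Pr\Big(\sum_jc_jw_j>x\Big)\le Cx^{-\alpha}\sum_jc_j^\alpha. \tag{25}
$$

Let $1/2\le\alpha<1$ and $\sigma=t^{1/(2\alpha)}$. The points $(x,y)=(j/\sqrt t,w_j/\sigma)$ converge to the Poisson process above [18]. In these variables, $t^{3/2}P_j/\sigma\to\Phi_\alpha(x,y)$ locally uniformly for $x\neq0$. For $\alpha>1/2$ this is Eq. (15). For $\alpha=1/2$, put $u=s/t$ in Eq. (7), use Eq. (13), and invert $g_s(x)T_0(sy)/s$ by the convolution theorem.

By Eq. (14), the rescaled terms are bounded by $Cye^{-|x|/2}/|x|$. Since $(1+x^2)^\alpha e^{-\alpha|x|/2}|x|^{-\alpha}$ is integrable, Eq. (25) shows that very small and very large $|x|$ contribute arbitrarily little in probability, with or without the factor $x^2$. In the remaining range of $x$, the points with $y<\eta$ contribute $O(\eta^{1-\alpha})$ on average, and a point with $y>1/\eta$ occurs with probability $O(\eta^\alpha)$. The sums therefore converge, which proves the second line of Eq. (20).

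We next compute the mean for any $\alpha<1$. The measure $t^\alpha\Pr(w_j/t\in dy)$ converges to $\alpha Ay^{-1-\alpha}dy$. For $s\in\Gamma_1$, Eq. (13) and the bound $|T_{s/t}(sy)|\le C|s|\min(1,y)$ give

$$
t^\alpha\,\mathbb E\,T_{s/t}(sw_j/t)\to\Theta s^\alpha,
$$

with the left side bounded by $C|s|$. Dominated convergence in Eq. (7) yields, uniformly in $j$,

$$
\mathbb EP_j=\frac{t^{-\alpha}}{4\pi|j|}\Big[\Theta\,\Psi_\alpha\Big(\frac{|j|}{\sqrt t}\Big)+o(1)\,e^{-|j|/(2\sqrt t)}\Big], \tag{26}
$$

where $\Psi_\alpha$ is the Wright function

$$
\Psi_\alpha(x)=\frac1{2\pi i}\int_{\Gamma_1}e^{s-x\sqrt s}s^{\alpha-1}ds=\sum_{l\ge0}\frac{(-x)^l}{l!\,\Gamma(1-\alpha-l/2)}.
$$

Since $\int_0^\infty x\Psi_\alpha\,dx=1/\Gamma(2-\alpha)$, Eq. (24) follows.

Finally let $\alpha<1/2$, and put $V=\sum|j|v_je^{-|j|/(4\sqrt t)}$. Both $S$ and $V$ are sums of independent terms, with mean $O(t^{1-\alpha})$ and variance $O(t^{3/2-\alpha})$. Take $t_l=l^K$ with $K(1/2-\alpha)>1$. Chebyshev's inequality and the Borel–Cantelli lemma show that, almost surely along this sequence, $S\sim\mathbb ES$ and $V=O(t_l^{1-\alpha})$. For $t_l\le t\le t_{l+1}$, Eq. (14) gives

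$$
|S(t)-S(t_l)|\le CV(t_l)\,\frac{t_{l+1}-t_l}{t_l}=o(t^{1-\alpha}).
$$

This proves the last line of Eq. (20).

*Surface propagator.* For $\alpha<1$, the error in Eq. (9) is $\lesssim t^{-1}+t^{-2\alpha}$ with probability tending to one. Indeed, the pair terms in $\sum\epsilon_j$ have mean $\lesssim t^{-2\alpha}$, and so does $\sum_{|j|>t^\alpha}v_j/j^2$. For $|j|\le t^\alpha$ we apply Eq. (25) with $c_j=1/(tj^2)$.

For $1/2\le\alpha<1$, the Poisson argument above then gives

$$
t^{3/2-1/(2\alpha)}\int f(z/\sqrt t)\,n(z,t)\,dz\Rightarrow\sum_if(x_i)\,\Phi_\alpha(x_i,y_i) \tag{27}
$$

for every smooth $f$ with $|f|+|xf'|$ bounded, jointly with Eq. (20). On the diffusive scale the propagator is a random set of spikes. The occupation is of order $t^{1/(2\alpha)-3/2}$, and $M/(tN_s)$ converges in distribution to the ratio of the Poisson sums with $f=x^2$ and $f=1$.

For $\alpha<1/2$ the profile is deterministic and non-Gaussian:

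$$
n(z,t)\simeq\frac{\Theta\,t^{-\alpha}}{4\pi|z|}\,\Psi_\alpha\Big(\frac{|z|}{\sqrt t}\Big). \tag{28}
$$

Precisely, the integrals of the two sides against $f(z/\sqrt t)$ differ by $o(t^{-\alpha})$ in probability, for every smooth $f$ with compact support away from the origin. This follows from Eq. (26), because $\sum f(j/\sqrt t)P_j$ has variance $O(t^{-\alpha-1/2})=o(t^{-2\alpha})$.

The singularity in Eq. (28) is not integrable, so the occupation depends on where it is cut off. By Eqs. (14) and (25), with $c_j=1/(t|j|)$, the sites $|j|\le t^\alpha$ contribute only $O(t^{-\alpha})$ in probability. The sum over the other sites has variance at most

$$
Ct^{-\alpha}\sum_{|j|>t^\alpha}j^{-2}=O(t^{-2\alpha}).
$$

Its mean follows from Eq. (26) and $\Psi_\alpha(0)=1/\Gamma(1-\alpha)$. Hence, for every bounded $F$ with bounded derivative,

$$
\frac{t^\alpha}{\log t}\int F\Big(\frac{\log(1+|z|)}{\log t}\Big)n(z,t)\,dz\to\frac{\Theta}{2\pi\Gamma(1-\alpha)}\int_\alpha^{1/2}F(\xi)\,d\xi \tag{29}
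$$

in probability. For a bound particle, $\log|z|/\log t$ thus becomes uniformly distributed on $[\alpha,1/2]$. Taking $F=1$, and restoring $D_b$ in the normalized MSD, we find in probability

$$
N_s(t)\sim(1-2\alpha)\,\frac{\Theta\,t^{-\alpha}\log t}{4\pi\Gamma(1-\alpha)},\qquad
\frac{M(t)}{N_s(t)}\sim\frac{2D_bt}{(1-\alpha)(1-2\alpha)\log t}. \tag{30}
$$

The second law contains no property of the cylinder other than $\alpha$.

For $f=1$ the mean error in Eq. (9) is $O(t^{-\alpha})$, by the last remark in step (iv). Summing Eq. (26) over all sites therefore gives, for all $\alpha<1$,

$$
\mathbb EN_s(t)\sim\frac{\Theta\,t^{-\alpha}\log t}{4\pi\Gamma(1-\alpha)}. \tag{31}
$$

For $\alpha<1/2$, a typical sample retains only the fraction $1-2\alpha$ of this average. The rest is carried by rare samples with a strong site unusually close to the origin.

*Discussion.* The plateau found in Ref. [8] persists under every landscape (1) that has a finite spatial mean, and under no other. Its height depends only on the mean binding strength. The arrangement of the sites, the sliding diffusivity and the adsorption resistance all drop out.

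The two transitions have a simple interpretation. Within one diffusion length there are of order $t^{1/2-\alpha}$ sites strong enough to hold the particle for a time $t$. For $T_g/2<T<T_g$ there are typically none. The sites are then in local equilibrium with the bulk, and the strongest few dominate. This produces Lévy statistics by the mechanism known from finite trap models [14]. Below $T_g/2$ there are many such sites. Each is filled at a diffusion-limited rate that stays bounded however strong the site is, so no single site dominates and self-averaging returns. The growth exponent of the MSD is accordingly nonmonotonic in temperature. It rises from $0$ at $T_g$ to $1/2$ at $T_g/2$ with random amplitude, and continues toward $1$ as $T\to0$ with deterministic amplitude only in the sense of Eq. (20); more precisely, the exponent itself increases steadily on cooling, with a kink at $T_g/2$, and it is the sample-to-sample fluctuations that appear and then disappear.

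Our results concern long times, an unbounded solvent and rotationally symmetric sites separated by gaps. They do not cover the crossover caused by an outer wall. Within this setting, Eqs. (20) and (24) offer an experimental signature. Between $T_g/2$ and $T_g$, a typical filament and the full disorder average have different growth exponents, whereas below $T_g/2$ they agree even in amplitude.
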